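# The center of the twisted Heisenberg category at every central charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kvinge, Oğuz and Reeks identified the center of the twisted Heisenberg category of central charge $-1$ with $\Gamma=\mathbb C[p_1,p_3,\dots]$ and computed the closures of permutations and Sergeev idempotents. We extend their theorem to every central charge and allow an arbitrary closed diagram inside the closure. We show that closures of permutations are, up to sign, polynomials with nonnegative integer coefficients in the negated bubbles. As an application we determine the Grothendieck group at every central charge and prove the Cautis–Sussan conjecture.

## 1. Introduction

Let $\mathcal H_\kappa$ be the twisted (or isomeric) Heisenberg supercategory of central charge $\kappa\in\mathbb Z$, with generating objects $\mathsf P,\mathsf Q$; see §2. Its center is $Z_\kappa=\operatorname{End}(\mathbf 1)$. Let $\mathbb S_n$ be the Sergeev superalgebra. The ground ring is $\mathbb C$ unless stated otherwise.

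### Previous results

* $\mathcal H_{-1}$ is the category of Cautis and Sussan [CS]. Building on [OR], Kvinge, Oğuz and Reeks [KOR] constructed an isomorphism $Z_{-1}\cong\Gamma$. It sends the closure $\alpha_\mu$ of a permutation of odd cycle type $\mu$ to $2^{\ell(\mu)}\mathfrak p_\mu$, where $\mathfrak p_\mu$ is Ivanov's normalized spin character [I1]. It sends the closure of a central idempotent $e_\lambda\in\mathbb S_n$ to $h(\lambda)Q^*_\lambda$. Here $Q_\lambda^*$ is the factorial Schur $Q$-function, $h(\lambda)=2^{|\lambda|-\ell(\lambda)}g_\lambda$, and $g_\lambda$ counts standard shifted tableaux.
* For $\kappa=0$, Brundan, Comes and Kujawa [BCK] proved a basis theorem. In particular, $Z_0$ is freely generated by the bubbles with an odd number of dots.
* For general $\kappa$, the category comes from Savage's construction [S] and is studied in [BS]. The basis and Grothendieck ring theorems of Brundan, Savage and Webster [BSW1, BSW2] require a symmetric Frobenius algebra, so they do not cover it. I recall that Comes and Kujawa announced work on higher central charge, but I have not seen a text.
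* Cautis and Sussan embedded the twisted Heisenberg algebra in the Grothendieck ring of the Karoubi envelope of $\mathcal H_{-1}$. The embedding is conjectured to be onto [CS, OR, KOR], and I know of no earlier proof.

### New results

Write $-\kappa=2r+1-\eta$ with $r\in\mathbb Z$ and $\eta\in\{0,1\}$. Thus $r\ge0$ exactly when $\kappa\le0$, and $r=0$ exactly when $\kappa\in\{-1,0\}$. Let $d_m$ be the clockwise bubble with $m$ dots, including the negatively dotted bubbles of [S]. Define $\theta_j\in Z_\kappa$ and two series by
$$H(u)=-\sum_{m\in\mathbb Z}d_mu^{-m-1}=u^{-\kappa}\Big(1+\sum_{j\ge1}\theta_ju^{-2j}\Big),\qquad \Theta(t)=t^r\Big(1+\sum_{j\ge1}\theta_jt^{-j}\Big).$$
For $\kappa=-1$ we have $\theta_j=-d_{2j-2}$.

Regard $\Gamma$ as symmetric functions in $z_1,z_2,\dots$, and put
$$q(z)=z(z+1),\qquad \gamma_z(t)=\frac{t-q(z)}{t-q(z-1)},\qquad \Phi(z)=\prod_i\frac{z+z_i}{z-z_i}.$$
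All series are expanded at infinity.

**Theorem A.** *For every $\kappa$ and every commutative ground ring $\Bbbk$ containing $\frac12$, the center $Z_\kappa$ is the polynomial ring $\Bbbk[\theta_1,\theta_2,\dots]$. Over $\mathbb C$, each $f\in t^r(1+t^{-1}\mathbb C[[t^{-1}]])$ determines an isomorphism*
$$\varphi_f:Z_\kappa\xrightarrow{\ \sim\ }\Gamma,\qquad \Theta(t)\longmapsto f(t)\prod_i\gamma_{z_i}(t).$$

For $a\in\mathbb S_n$ and $b\in Z_\kappa$, let $E_a(b)\in Z_\kappa$ be the clockwise closure of $a\,(x_1\cdots x_n)^\eta\in\operatorname{End}(\mathsf P^n)$, with $b$ in the innermost region. Here $x_i$ is the dot on strand $i$. So for odd $\kappa$ this is the ordinary closure. For even $\kappa$, where the undotted bubble vanishes, each strand carries one dot.

Let $w_\mu$ be a product of cycles of lengths $\mu_1,\mu_2,\dots$ on consecutive blocks of strands. Put $\alpha_\mu=E_{w_\mu}(1)$ and $E_k=E_{w_{(k)}}$, where $w_{(k)}=s_1\cdots s_{k-1}$.

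Let $\chi^\lambda$ be the character of the simple $\mathbb S_n$-supermodule indexed by the strict partition $\lambda$, and set
$$\operatorname{ch}(a)=\sum_\lambda 2^{-\lceil\ell(\lambda)/2\rceil}\chi^\lambda(a)\,Q_\lambda .$$
Sergeev's character and dimension formulas (see [WW] or [KOR, §§2–3]) give
$$\operatorname{ch}(w_\mu)=2^{\ell(\mu)}p_\mu\quad(\mu\text{ odd}),\qquad \operatorname{ch}(e_\lambda)=h(\lambda)Q_\lambda. \tag{1}$$

**Theorem B.** *The operators $E_k$ commute, and $E_a$ is obtained from $\operatorname{ch}(a)$ by substituting $E_k/2$ for $p_k$. Moreover:*

1. *For every $\kappa$, every odd $k$ and every $b\in Z_\kappa$,*
$$\varphi_f(E_kb)=-\frac1{2k}[z^{-1}]\,(2z-k)\prod_{j=1}^{k-1}(z-j)\prod_{j=1}^{k}f(q(z-j))\;\frac{\Phi(z)}{\Phi(z-k)}\;\varphi_f(b)(-z,z-k,z_1,z_2,\dots).$$

2. *Let $\kappa\le0$ and let $f$ be a monic polynomial of degree $r$. In $N$ variables put*
$$\Delta=\prod_{i<j}\frac{z_i-z_j}{z_i+z_j},\qquad (D_iG)(z)=z_i\,f(q(z_i-1))\,G(z_1,\dots,z_i-1,\dots,z_N).$$
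*Then, for every $N$,*
$$\varphi_f(E_ab)=\Delta^{-1}\operatorname{ch}(a)(D_1,\dots,D_N)\big(\Delta\,\varphi_f(b)\big).$$
*In particular, for $F\in\Gamma$ the formula $F^f=\Delta^{-1}F(D_1,\dots,D_N)(\Delta)$ defines an element of $\Gamma$, and*
$$\varphi_f(\alpha_\mu)=2^{\ell(\mu)}p_\mu^f\quad(\mu\text{ odd}),\qquad \varphi_f(E_{e_\lambda}(1))=h(\lambda)Q_\lambda^f .$$

3. *In (2), if $F$ is homogeneous, then the top-degree term of $F^f$ is $F(z_1^{2r+1},z_2^{2r+1},\dots)$. For $\kappa\in\{-1,0\}$ we have $f=1$, $p^f_\mu=\mathfrak p_\mu$ and $Q^f_\lambda=Q_\lambda^*$.*

The results of [KOR] quoted above are the case $\kappa=-1$, $b=1$, and we reprove them. For $f=1$ and $b=1$, the right side of part (1) is Ivanov's formula for $2\mathfrak p_k$ [I2]. The case $\kappa=0$ parallels the appearance of factorial Schur $Q$-functions as eigenvalues of Capelli elements for $\mathfrak q(N)$ [ASS, KM].

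**Theorem C.** *For every $\kappa$ and every odd partition $\mu$,*
$$(-1)^{\ell(\mu)}\alpha_\mu\in\mathbb Z_{\ge0}[\theta_1,\theta_2,\dots].$$
*For $\kappa\in\{-1,0\}$ these elements form a $\mathbb Z$-basis of $\mathbb Z[\theta_1,\theta_2,\dots]$, hence a basis of $Z_\kappa$ over every $\Bbbk\ni\frac12$.*

For example, at $\kappa=-1$,
$$-\alpha_3=\theta_2+\theta_1^2+2\theta_1,\qquad -\alpha_5=\theta_3+4\theta_1\theta_2+2\theta_1^3+18\theta_2+16\theta_1^2+24\theta_1 .$$
This is a spin analogue of a conjecture of Rattan and Śniady [RŚ], which Koshida [Ko] proved using Khovanov's category. It also gives the integrality half of Matsumoto's conjecture on spin Kerov polynomials (Corollary 6). We do not prove the positivity half of that conjecture.

Let $\mathcal C$ be the idempotent completion of the category of finite direct sums of words in $\mathsf P,\mathsf Q$ and their parity shifts, with even morphisms. For a superalgebra, $K_0$ refers to finitely generated projective supermodules with even morphisms. Tensor products and opposites are taken in the super sense.

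**Theorem D.** *For every $\kappa$, taking images of idempotents on $\mathsf P^m\mathsf Q^n$ gives an isomorphism*
$$\bigoplus_{m,n\ge0}K_0(\mathbb S_m\otimes\mathbb S_n^{\rm op})\xrightarrow{\ \sim\ }K_0(\mathcal C).$$
*In particular, the Cautis–Sussan conjecture holds: for $\kappa=-1$, the ring $K_0(\mathcal C)\otimes\mathbb C$, with the parity shift set equal to $1$, is the twisted Heisenberg algebra.*

To my knowledge, Theorem A is new for $|\kappa|\ge2$, Theorem B is new apart from the special cases credited above, and Theorems C and D are new already for $\kappa=-1$.

## 2. The category

The affine Sergeev superalgebra $A_n$ is generated by $\mathbb S_n=\langle s_i,c_j\rangle$, where $c_j^2=-1$, and by commuting even elements $x_1,\dots,x_n$. They satisfy
$$c_ix_i=-x_ic_i,\qquad s_ix_i-x_{i+1}s_i=1-c_ic_{i+1},$$
together with $c_ix_j=x_jc_i$ for $j\neq i$ and $s_ix_j=x_js_i$ for $j\ne i,i+1$. Multiplication $\mathbb C[x_1,\dots,x_n]\otimes\mathbb S_n\to A_n$ is bijective, and symmetric polynomials in the $x_i^2$ are central [Kl, Ch. 14].

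Take the category of [S, Def. 1.1] for the rank one Clifford superalgebra. It is generated by a dot, an odd token, an upward crossing, a cup $\mathbf 1\to\mathsf{QP}$ and a cap $\mathsf{PQ}\to\mathbf 1$. Its relations are the zigzag relations, the relations of $A_n$ on $\mathsf P^n$ (strands numbered from the left), and an inversion relation. The last says that the sideways crossing, together with the cups or caps decorated by $x^mc^e$ for $0\le m<|\kappa|$ and $e\in\{0,1\}$, gives an isomorphism
$$\mathsf{PQ}\oplus\mathbf 1^{\oplus2|\kappa|}\cong\mathsf{QP}\quad(\kappa\le0),\qquad \mathsf{PQ}\cong\mathsf{QP}\oplus\mathbf 1^{\oplus2\kappa}\quad(\kappa\ge0). \tag{2}$$
Half of the copies of $\mathbf 1$ are parity shifted. Leftward cups and caps are constructed in [S, Thm. 1.2].

Let $\xi$ be the bubble with one token and $|\kappa|$ dots, oriented clockwise if $\kappa\ge0$ and counterclockwise otherwise. We define $\mathcal H_\kappa$ by also imposing $\xi=0$. For $\kappa=0$ this is the category of [BCK], after rescaling the token by $\sqrt{-1}$. For $\kappa=-1$ the dot equals the right curl, and the presentation in [S, Thm. 1.2] becomes that of [CS]. In [CS] the element $\xi$ vanishes because it contains a left curl.

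Put
$$\pi(u,x)=1-(u-x)^{-2}-(u+x)^{-2}.$$
The relations of [S, Thms. 1.2 and 1.3] specialize as follows, over any $\Bbbk\ni\frac12$.

**(R1)** All zigzag relations hold. Crossings and dots slide over all cups and caps. Tokens slide over rightward cups and caps, and over leftward ones with the sign $(-1)^\kappa$.

**(R2)** Bubbles with one token vanish, and $H(u)$ has the form stated in §1. The generating series $\sum_m\bar d_mu^{-m-1}$ of counterclockwise bubbles is $H(u)^{-1}$.

**(R3)** The right curl with $m$ dots on its loop equals $[u^{-1}]\,u^mH(u)/(u-x)$, with the bubbles to the right of the strand. Dotted left curls are also combinations of diagrams without crossings.

**(R4)** $H(u)\otimes1_{\mathsf P}=\pi(u,x)\otimes H(u)$. Rotating this gives the slide across a downward strand.

**(R5)** Modulo diagrams with fewer crossings, the second and third Reidemeister moves hold in all orientations, and dots and tokens pass through crossings up to sign.

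Two points in this specialization need comment. First, the correction term in Savage's rotation relation for dots is a multiple of $\xi$, so it vanishes. Second, for (R2) use the orientation of $\xi$, in which the negatively dotted bubbles are scalars. Moving a dot around a dotted bubble with a token changes its sign, so that bubble is zero. The undotted one is zero by Savage's normalization or by $\xi=0$. Moving a token around a bubble with $m$ dots multiplies it by $(-1)^{m+\kappa+1}$, which gives the parity of the series. The infinite Grassmannian relation of [S] transfers both statements to the other orientation.

A diagram is *reduced* if it has no closed components, no self-crossings, and no two strands that cross twice.

**Lemma 1.** *Let $X,Y$ be words. For each oriented matching of their endpoints, choose a reduced diagram and an endpoint of each strand. Place $x^mc^e$, with $m\ge0$ and $e\in\{0,1\}$, at each chosen endpoint, and place a monomial in the $\theta_j$ at the right edge. These diagrams span $\operatorname{Hom}(X,Y)$.*

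*Proof.* This is the usual straightening argument [Kh, BCK, BSW1], by induction on the number of crossings. Circles without crossings are evaluated by (R2), innermost first, and moved to the right edge by (R4). This creates no crossings.

Modulo fewer crossings, (R1), (R3) and (R5) let decorations move freely up to sign, allow the second and third Reidemeister moves, and kill curls. A diagram with a self-crossing or a double crossing can be changed by third Reidemeister moves so that it has an empty curl or bigon. It therefore reduces to diagrams with fewer crossings. Finally, two reduced diagrams for the same matching are related by third Reidemeister moves. ∎

## 3. Proof of Theorem A

Let $R=\mathbb C[\theta_1,\theta_2,\dots]$ be the abstract polynomial ring. We have
$$\log\prod_i\gamma_{z_i}(t)=-\sum_{m\ge1}\frac{t^{-m}}m\sum_i\big(q(z_i)^m-q(z_i-1)^m\big).$$
The polynomial $q(z)^m-q(z-1)^m$ is odd, with leading term $2mz^{2m-1}$. So $\varphi_f:R\to\Gamma$ is well defined, and
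$$\varphi_f(\theta_m)=-2p_{2m-1}+\text{terms of lower degree}. \tag{3}$$
Hence $\varphi_f:R\to\Gamma$ is an isomorphism.

By Lemma 1 the map $R\to Z_\kappa$ is onto. We show that it is injective. Direct calculation gives
$$\gamma_0=1,\qquad\gamma_{-z}=\gamma_z^{-1},\qquad \pi(u,y)=\frac{\gamma_{c+1}(u^2)}{\gamma_c(u^2)}\quad\text{if }y^2=q(c). \tag{4}$$

Suppose $\kappa=-l<0$. Let $A_n^l$ be the cyclotomic Sergeev superalgebra for the polynomial $x^l$. Savage's category acts on $\bigoplus_nA_n^l\text{-smod}$, with $\mathsf P$ acting by induction and $\mathsf Q$ by restriction [S]. The inversion relation is the cyclotomic Mackey theorem [Kl, Ch. 15].

Let $V=\mathbb C$ be the regular $A_0^l$-module. Then $\mathsf P^nV=A_n^l$, and the dots act by right multiplication by the polynomial generators. The odd element $\xi$ acts as zero on the purely even space $V$. It slides across upward strands without correction, since the correction terms involve bubbles of the same orientation with at most $l-2$ dots, which vanish. So $\xi$ acts as zero on every regular module, and the action factors through $\mathcal H_\kappa$.

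The series $\Theta(t)$ acts on $V$ by some scalar series $f(t)$. By (R4), $\Theta(u^2)$ acts on $\mathsf P^nV$ by
$$f(u^2)\prod_{i=1}^n\pi(u,x_i).$$
The algebra $A_n^l$ maps onto $\mathbb S_n$, sending the polynomial generators to the Jucys–Murphy elements. On the simple supermodule indexed by a strict partition $\lambda$, their squares have joint eigenvalues $q(c)$, where $c$ runs over the shifted contents of $\lambda$ [N]. Row $i$ has contents $0,\dots,\lambda_i-1$. By (4), the corresponding eigenvalue of $\Theta(t)$ is $f(t)\prod_i\gamma_{\lambda_i}(t)$.

Thus if $F\in R$ vanishes in $Z_\kappa$, then $\varphi_f(F)$ vanishes on all strict partitions. Those of length $N$ are Zariski dense in $\mathbb C^N$. Hence $\varphi_f(F)=0$, and $F=0$.

For $\kappa=0$, injectivity is the result of [BCK] quoted in §1. For $\kappa>0$, use the reflection isomorphism $\mathcal H_\kappa\cong\mathcal H_{-\kappa}^{\rm op}$ [S, BS]. It exchanges the two orientations of bubbles up to sign. The coefficients of $H^{-1}$ and of $H$ differ by an invertible triangular substitution, so injectivity follows.

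Over $\mathbb Z[\frac12]$, surjectivity is again Lemma 1, and injectivity follows by mapping to the complex category. A category given by generators and relations commutes with base change, so the result holds over every $\Bbbk\ni\frac12$. ∎

## 4. Closures: proofs of Theorems B and C

### 4.1. Reduction to cycles

Write $\operatorname{tr}$ for clockwise closure. For even $y\in\operatorname{End}(\mathsf P^n)$, (R1) gives
$$\operatorname{tr}(s_iys_i)=\operatorname{tr}(y),\qquad \operatorname{tr}(c_iyc_i^{-1})=(-1)^{\kappa+1}\operatorname{tr}(y)=(-1)^\eta\operatorname{tr}(y).$$
The extra minus sign arises when the token passes the odd morphism $yc_i^{-1}$.

The element $x_1\cdots x_n$ commutes with each $s_i$ and anticommutes with each $c_i$. Hence $a\mapsto E_a$ is invariant under conjugation by the $s_i$ and $c_i$. It vanishes on odd $a$, because $Z_\kappa$ is even. The map $\operatorname{ch}$ has the same two properties.

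An even element $c_{i_1}\cdots c_{i_j}w$ is conjugate either to its own negative or to $\pm w_\mu$ with $\mu$ odd [WW]. Also $E_{w_\mu}=E_{\mu_1}E_{\mu_2}\cdots$, by nesting the closures. The order of the factors is irrelevant, by conjugation invariance. Together with (1), this proves the first sentence of Theorem B.

### 4.2. A recursion

Put $L(u)=u^\eta H(u)=u\,\Theta(u^2)$. Let $\sigma_x$ be the $\mathbb C[x]$-algebra automorphism of $R[x]$ defined by
$$\sigma_x(\Theta(u^2))=\Theta(u^2)/\pi(u,x).$$
By (R4), it moves bubbles from the right of an upward strand to its left.

**Lemma 2.** *Given $b\in R$, define $B_k,\dots,B_1\in R[x]$ by*
$$B_k(x)=\sigma_x(b),\qquad B_j(x)=\sigma_x\Big([u^{-1}]\frac{L(u)B_{j+1}(u)}{u-x}\Big).$$
*Then $E_k(b)=-[u^{-1}]\,L(u)B_1(u)$.*

*Proof.* Close the strands of $s_1\cdots s_{k-1}(x_1\cdots x_k)^\eta$ one at a time, starting from the right. Moving $b$ across strand $k$ leaves $x^\eta B_k(x)$ on that strand.

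Suppose strand $j+1$ is the last open strand and carries $x^\eta B_{j+1}(x)$, with coefficients to its left. Closing it creates a dotted right curl on strand $j$. The coefficients lie outside the loop, to the right of strand $j$. Apply (R3), then move all bubbles across strand $j$. That strand now carries $x^\eta B_j(x)$. Closing strand $1$ gives the stated formula. ∎

### 4.3. Solving the recursion

We need a classical shuffle identity. Greene [G] used identities of this kind to derive the Murnaghan–Nakayama rule. For a word $Y=(y_1,\dots,y_k)$ of distinct numbers, put
$$W(Y)=\prod_{j<k}(y_j-y_{j+1})^{-1}.$$

**Lemma 3.** *Let $A$ and $B$ be nonempty words whose letters are all distinct. The sum of $W$ over all shuffles of $A$ and $B$ is zero.*

*Proof.* We claim that the shuffles beginning with the first letter $a_1$ of $A$ contribute $W(A)W(B)/(a_1-b_1)$. By symmetry the others then contribute its negative.

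The claim is clear if $A$ has one letter. Otherwise write $A=(a_1,A')$. By induction on the total length, the contribution is
$$W(A')W(B)\Big(\frac1{(a_1-a_2)(a_2-b_1)}+\frac1{(a_1-b_1)(b_1-a_2)}\Big)=\frac{W(A')W(B)}{(a_1-a_2)(a_1-b_1)}.\qquad∎$$

To treat all $\kappa$ together, fix $d\ge\max(r,0)$. Run the recursion of Lemma 2 over the ring $\widetilde R=\mathbb C[\vartheta_j:j\le d]$, with $\Theta(t)=\sum_{j\le d}\vartheta_jt^j$. This defines $E_k$ on $\widetilde R$. The operator on $R$ is recovered by the specialization
$$\vartheta_j=0\ \ (j>r),\qquad \vartheta_r=1,\qquad\vartheta_{r-j}=\theta_j\ \ (j\geq 1). \tag{5}$$

Fix a polynomial $f$ of degree $d$, not necessarily monic. Call $v\in\mathbb C^N$ *generic* if $2v_i\notin\mathbb Z$ and $v_i\pm v_j\notin\mathbb Z$ for $i\ne j$. Then the numbers $q(v_i-m)$, for $1\le i\le N$ and $m\in\mathbb Z$, are distinct and nonzero. Write $b|_v$ for the value of $b$ under $\Theta\mapsto f\prod_i\gamma_{v_i}$. Let $\varepsilon_i$ be the $i$th unit vector.

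**Proposition 4.** *For odd $k$ and generic $v$,*
$$E_k(b)|_v=2\sum_{i=1}^N\Big(\prod_{m=0}^{k-1}(v_i-m)f(q(v_i-m-1))\Big)\frac{\Delta(v-k\varepsilon_i)}{\Delta(v)}\;b|_{v-k\varepsilon_i}. \tag{6}$$

*Proof.* The rational function $L(u)|_v$ has at most simple poles, at the points $y$ with $y^2=q(v_i-1)$. Using $q(a)-q(a')=(a-a')(a+a'+1)$, its residue at either such point is $-\rho_i(v)$, where
$$\rho_i(v)=v_i\,f(q(v_i-1))\,\frac{\Delta(v-\varepsilon_i)}{\Delta(v)}.$$

Fix such a point $y$ and put $v'=v-\varepsilon_i$. By (4), applying $\sigma_x$ and then evaluating at $x=y$ and $v$ is the same as evaluating at $x=y$ and $v'$. Moreover $L(y)|_{v'}=0$, since $\gamma_{v_i-1}$ vanishes at $q(v_i-1)$.

The coefficient of $u^{-1}$ at infinity is the sum of the finite residues, and there is no residue at $u=y$. So
$$B_j(y)|_v=\sum_{i'}\ \sum_{y'^2=q(v'_{i'}-1)}\frac{\rho_{i'}(v')}{y-y'}\,B_{j+1}(y')|_{v'},\qquad B_k(y)|_v=b|_{v'}.$$
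Iterating gives
$$E_k(b)|_v=\sum_{i_1,\dots,i_k}\ \sum_{y_1,\dots,y_k}W(y_1,\dots,y_k)\prod_{j=1}^k\rho_{i_j}(v^{(j-1)})\cdot b|_{v^{(k)}}. \tag{7}$$
Here $v^{(j)}=v-\varepsilon_{i_1}-\dots-\varepsilon_{i_j}$, and $y_j$ runs over the two square roots of $q(v^{(j)}_{i_j})$.

Let $n_i$ be the number of occurrences of $i$ in $(i_1,\dots,i_k)$. The factors $\Delta$ in the product of the $\rho$'s telescope. Hence everything in a summand of (7) except $W$ depends only on the $n_i$.

Fix the $n_i$, and fix a square root $y_{i,m}$ of $q(v_i-m)$ for each $1\le m\le n_i$. The summands with these data are indexed by the shuffles of the words $(y_{i,1},\dots,y_{i,n_i})$. If at least two of these words are nonempty, their total is zero: apply Lemma 3 to one word and each shuffle of the others.

Only the terms with $i_1=\dots=i_k=i$ remain. For these, $y_j^2=q(v_i-j)$. If $k\ge3$, put $c=v_i-k+1$ and sum over the last two signs:
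$$\sum_{y_{k-1},\,y_k}\frac1{(y_{k-2}-y_{k-1})(y_{k-1}-y_k)}=\frac{4q(c)}{(q(c+1)-q(c))\,(q(c)-q(c-1))}=1 .$$
Repeating this reduces to $k=1$. So the sum of $W$ over all signs is $2$, which proves (6). ∎

### 4.4. Proof of Theorem B

**Part (2).** Take $d=r$ and $f$ monic. Formula (6) says that
$$\varphi_f(E_kb)=2\Delta^{-1}\sum_iD_i^k\big(\Delta\,\varphi_f(b)\big)$$
at generic points, hence identically. The $D_i$ commute, so part (2) follows from §4.1 and (1).

**Part (1).** Let $\tau:\widetilde R\to\widetilde R[z]$ be the homomorphism $\Theta\mapsto\Theta\,\gamma_{-z}\gamma_{z-k}$, and put
$$\Omega(z)=(2z-k)\prod_{j=1}^{k-1}(z-j)\prod_{j=1}^k\Theta(q(z-j))\cdot\tau(b).$$
We claim that
$$E_k(b)=-\frac1{2k}[z^{-1}]\,\Omega(z)\quad\text{in }\widetilde R. \tag{8}$$

Since $\prod_i\gamma_{z_i}(q(z-1))=\Phi(z)/\Phi(z-1)$, the substitution $\Theta\mapsto f\prod_i\gamma_{z_i}$ gives
$$\prod_{j=1}^k\Theta(q(z-j))\longmapsto\prod_{j=1}^kf(q(z-j))\cdot\frac{\Phi(z)}{\Phi(z-k)}. \tag{9}$$
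For polynomial $f$ and generic $v$, the function $\Omega|_v$ is therefore rational, with at most simple poles at the points $v_i$ and $k-v_i$.

Since $k$ is odd and $q(-z-1)=q(z)$, we have $\Omega(k-z)=-\Omega(z)$. So the residues at $v_i$ and $k-v_i$ are equal. At $z=v_i$ we have $\tau(b)|_v=b|_{v-k\varepsilon_i}$ by (4), and
$$\operatorname*{Res}_{z=v_i}\ (2z-k)\frac{\Phi(z)}{\Phi(z-k)}=-2k\,v_i\,\frac{\Delta(v-k\varepsilon_i)}{\Delta(v)}.$$
The sum of all residues is thus $-2k$ times the right side of (6). So (8) holds under every such evaluation.

These evaluations separate the elements of $\widetilde R$. Indeed, take $f=ct^d$ with $c\ne0$. As in (3), an element vanishing at all generic $v$, for all $N$, vanishes on the hyperplane $\vartheta_d=c$. Since $c\neq0$ is arbitrary, the element is zero. This proves (8).

Now specialize (8) by (5), and apply $\varphi_f$ for any $f$ as in Theorem A. Under $\varphi_f$, the map $\tau$ adjoins the variables $-z$ and $z-k$. With (9), this gives part (1).

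**Part (3).** Expand $F(D_1,\dots,D_N)$ into monomials. For fixed $\mathbf m\in\mathbb Z^N$ and generic $z$, the ratio $\Delta(sz-\mathbf m)/\Delta(sz)$ tends to $1$ as $s\to\infty$. The polynomial $zf(q(z-1))$ is monic of degree $2r+1$. This gives the top-degree term.

Now let $f=1$ and $k=|\mu|$. For a strict partition $\nu$ of $n\ge k$, Ivanov's function is
$$\mathfrak p_\mu(\nu)=\frac{n!}{(n-k)!}\,\frac{\langle p_\mu p_1^{n-k},Q_\nu\rangle}{g_\nu},$$
where the Schur $P$- and $Q$-functions are dual bases.

We use the following facts from [Mac, III.8]. For $G\in\Gamma$ and $\mathbf a\in\mathbb Z_{>0}^N$,
$$\langle G,Q_{\mathbf a}\rangle=[z^{\mathbf a}]\ G(z_1,\dots,z_N)\prod_{i<j}\frac{1-z_j/z_i}{1+z_j/z_i}.$$
The function $Q_{\mathbf a}$ is alternating in $\mathbf a$, and $\langle p_1^{|\mathbf a|},Q_{\mathbf a}\rangle=|\mathbf a|!\,\Delta(\mathbf a)/\prod_ia_i!$.

If $\nu$ has $N$ parts, all larger than $k$, it follows that
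$$\mathfrak p_\mu(\nu)=\sum_{\mathbf m}\big([z^{\mathbf m}]p_\mu\big)\prod_i\frac{\nu_i!}{(\nu_i-m_i)!}\cdot\frac{\Delta(\nu-\mathbf m)}{\Delta(\nu)}=p_\mu^f(\nu).$$
Such $\nu$ are Zariski dense in $\mathbb C^N$, so $p^f_\mu=\mathfrak p_\mu$. The linear map $p_\mu\mapsto\mathfrak p_\mu$ sends $Q_\lambda$ to $Q_\lambda^*$ [I1; KOR, §3]. Hence $Q_\lambda^f=Q_\lambda^*$. ∎

### 4.5. Proof of Theorem C

**Lemma 5.** *The operator $-E_k$ preserves $\mathbb Z_{\ge0}[\theta_1,\theta_2,\dots]$.*

*Proof.* We have
$$\pi(u,x)=1-2\sum_{j\ge0}(2j+1)x^{2j}u^{-2j-2},$$
so $1/\pi(u,x)$ has nonnegative integer coefficients. Thus $\sigma_x$ preserves $\mathbb Z_{\ge0}[\theta_1,\theta_2,\dots][x]$. The series $L(u)$ and $1/(u-x)$ also have nonnegative integer coefficients. Now apply Lemma 2, whose proof is valid over any $\Bbbk\ni\frac12$. ∎

Since $\alpha_\mu=E_{\mu_1}E_{\mu_2}\cdots(1)$, the positivity statement follows.

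Now let $r=0$, and give $\theta_j$ degree $2j-1$. By (3) and Theorem B,
$$(-1)^{\ell(\mu)}\alpha_\mu=\prod_i\theta_{(\mu_i+1)/2}+\text{terms of lower degree}.$$
The coefficients are integers, so these elements form a $\mathbb Z$-basis. ∎

Let $R_m(\lambda)$ be the free cumulants of the transition measure of the double diagram of a strict partition $\lambda$. Matsumoto [Mat] showed that for odd $k$ the function $\mathfrak p_k$ is a rational polynomial in the $\mathfrak R_{2j}=R_{2j}/2$. He conjectured that the coefficients are nonnegative integers.

**Corollary 6.** *These coefficients are integers.*

*Proof.* Identify $Z_{-1}$ with $\Gamma$ by $\varphi_1$. By [Mat, §3], the moments of that measure satisfy
$$\sum_mM_mz^{-m}=\frac{\Phi(z-1)}{\Phi(z)}=\frac1{\Theta(z^2-z)}.$$
Also, $R_m-M_m$ is an integer polynomial without constant term in $M_1,\dots,M_{m-1}$. Hence $R_{2j}+\theta_j$ is an integer polynomial without constant term in $\theta_1,\dots,\theta_{j-1}$.

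By Theorem C, $2\mathfrak p_k=\alpha_k$ is an integer polynomial in the $R_{2j}=2\mathfrak R_{2j}$. Its constant term is $2\mathfrak p_k(\varnothing)=0$. Divide by $2$. ∎

## 5. From the center to the Grothendieck group

We identify $Z_\kappa$ with $R$ by Theorem A.

**Lemma 7.** *For a word $X$ of length $n$, the map $R[x_1,\dots,x_n]\to\operatorname{End}(X)$, given by dots and by bubbles at the right edge, is injective.*

*Proof.* We use induction on $n$. The case $n=0$ is Theorem A. By (R4), moving bubbles across the last strand is an automorphism of $R[x_1,\dots,x_n]$. So we may place them just to the left of that strand.

Suppose $F\ne0$ maps to zero. Multiply by $x_n^m$ and close the last strand. By (R2) and induction,
$$[u^{-1}]\ u^mF(x_1,\dots,x_{n-1},u)\,H(u)^{\pm1}=0\qquad\text{for all }m\ge0,$$
where the sign depends on the orientation of the last strand.

Let $F_e\,x_n^e$ be the leading term of $F$ in $x_n$. Take $j$ so large that $F$ involves only $\theta_i$ with $i<j$ and that $m=2j\pm\kappa-e-1\ge0$. For this $m$, the left side is $\pm\theta_jF_e$ plus terms not involving $\theta_j$. This is nonzero, a contradiction. ∎

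Put $S_{m,n}=R\otimes A_m\otimes A_n^{\rm op}$. The upward generators and their rotations define a homomorphism $\iota:S_{m,n}\to\operatorname{End}(\mathsf P^m\mathsf Q^n)$. Let $I_{m,n}$ be the ideal spanned by the endomorphisms that factor through shorter words.

**Proposition 8.** *The map $\iota$ is injective, and*
$$\operatorname{End}(\mathsf P^m\mathsf Q^n)=\iota(S_{m,n})\oplus I_{m,n}.$$

*Proof.* Write $S=S_{m,n}$ and $I=I_{m,n}$. Call the upward dots $x_1,\dots,x_m$ and the downward dots $y_1,\dots,y_n$, from left to right. The algebra $S$ is free of finite rank over the central domain $C$ of polynomials over $R$ that are separately symmetric in the $x_i^2$ and the $y_j^2$.

Filter $S$ by the number of dots. Then $\operatorname{gr}S$ is a crossed product of the domain $R[x,y]$ with a finite group acting faithfully by signed permutations. It is therefore an order in a central simple algebra, and so it is prime. Hence $S$ is prime.

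It follows that the finite-dimensional algebra $S\otimes_C\operatorname{Frac}C$ is simple. So every nonzero ideal of $S$ contains a nonzero element of $C$. By Lemma 7, $\ker\iota=0$.

Next, consider a matching with bottom word $\mathsf P^m\mathsf Q^n$ that joins two bottom points. Choose an innermost such arc. We may choose the reduced diagram so that it first moves the two ends of this arc to the middle and then caps them. The corresponding elements in Lemma 1 have the form
$$g\circ(1\otimes\mathrm{cap}\otimes1)\circ\iota(s),\qquad s\in S. \tag{10}$$
For endomorphisms of $\mathsf P^m\mathsf Q^n$, all other matchings give elements of $\iota(S)$. Thus $\operatorname{End}(\mathsf P^m\mathsf Q^n)=\iota(S)+I$.

Every matching from $\mathsf P^m\mathsf Q^n$ to a shorter word joins two bottom points. So $I$ is spanned by elements of the form (10). The cap annihilates $x_m^2-y_1^2$. Therefore the central element
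$$\delta=\prod_{i,j}(x_i^2-y_j^2)\in C$$
satisfies $I\,\iota(\delta)=0$. If $\iota(s)\in I$, then $s\delta=0$ by injectivity, and so $s=0$. ∎

**Proof of Theorem D.** With Proposition 8 available, we follow the strategy of [Kh] and [BSW1].

*Step 1: the map $K_0(\mathbb S_m\otimes\mathbb S_n^{\rm op})\to K_0(S_{m,n})$ is an isomorphism.* Supermodules are modules over the smash product with $\mathbb Z/2$. Since $K_0$ commutes with directed unions, we may keep only finitely many $\theta_j$.

Filter the smash product by giving the dots and these $\theta_j$ degree one. Its degree zero part $F_0$ is the smash product of $\mathbb S_m\otimes\mathbb S_n^{\rm op}$, which is semisimple. The associated graded ring is a crossed product of a complex polynomial ring with a finite group. It is thus noetherian, of finite global dimension, and flat over $F_0$. Under these hypotheses, the inclusion of $F_0$ induces an isomorphism on $K_0$ by Quillen's theorem [Q, §6, Thm. 7].

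*Step 2: a filtration.* Let $\mathcal C_d\subset\mathcal C$ consist of the summands of sums of parity shifts of the words $\mathsf P^m\mathsf Q^n$ with $m+n\le d$. Put $\mathcal C_{-1}=0$. By (2), $\mathcal C_d$ contains every word of length at most $d$. So $\mathcal C=\bigcup_d\mathcal C_d$.

Distinct words $\mathsf P^m\mathsf Q^n$ of the same length have no nonzero morphisms between them. By Proposition 8, there is therefore a full additive functor $X\mapsto\bar X$ from $\mathcal C_d$ to projective supermodules over $\prod_{m+n=d}S_{m,n}$. It kills exactly the morphisms that factor through $\mathcal C_{d-1}$. We claim that
$$0\to K_0(\mathcal C_{d-1})\to K_0(\mathcal C_d)\to\bigoplus_{m+n=d}K_0(S_{m,n})\to0 \tag{11}$$
is exact. Step 1 shows that the last map is onto, with a splitting given by the Sergeev idempotents. Below, $T$ denotes a sum of parity shifts of words $\mathsf P^m\mathsf Q^n$ with $m+n=d$.

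*Step 3: exactness in the middle.* Suppose $[\bar X]=[\bar Y]$. After adding some $T$ to both objects, we have $\bar X\cong\bar Y$. Lift this isomorphism and its inverse to $g:X\to Y$ and $g':Y\to X$. Then $1_X-g'g=\beta\alpha$, where $\alpha:X\to U$ and $\beta:U\to X$ for some $U\in\mathcal C_{d-1}$.

Thus $(g,\alpha):X\to Y\oplus U$ is split injective. Its complement $U'$ has $\bar U'=0$, so $U'\in\mathcal C_{d-1}$. Hence $[X]-[Y]=[U]-[U']$ comes from $K_0(\mathcal C_{d-1})$.

*Step 4: injectivity.* Suppose $X,Y\in\mathcal C_{d-1}$ have the same class in $K_0(\mathcal C_d)$. After adding a common object of $\mathcal C_{d-1}$ to both, there is an isomorphism $X\oplus T\to Y\oplus T$. Its component $w:T\to T$ has $\bar w$ invertible.

Using $\iota$, lift $\bar w^{-1}$ to an automorphism of $T$. Composing with this lift, we may assume that $w=1-\beta\alpha$, where $\alpha:T\to U$ and $\beta:U\to T$ for some $U\in\mathcal C_{d-1}$.

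Take the direct sum of the isomorphism with $1_U$. Precompose with the elementary automorphism $1+\alpha$, and postcompose with $1+\beta$. The component $T\to T$ becomes $w+\beta\alpha=1$. Gaussian elimination now gives $X\oplus U\cong Y\oplus U$. So $[X]=[Y]$ in $K_0(\mathcal C_{d-1})$.

This proves that (11) is split exact. Induction on $d$ gives the isomorphism in Theorem D.

*Step 5: the conjecture.* Set the parity shift equal to $1$ and tensor with $\mathbb C$. The Grothendieck ring is then spanned by products $[(\mathsf P^m,e)]\,[(\mathsf Q^n,e')]$, where $e,e'$ are Sergeev idempotents.

The induction ring $\bigoplus_mK_0(\mathbb S_m)$ becomes $\Gamma$, and simple supermodules correspond to nonzero multiples of the $Q_\lambda$ [WW]. It is generated by the one-row classes. So the Grothendieck ring of $\mathcal C$ is generated by the one-row summands of the $\mathsf P^m$ and $\mathsf Q^n$. For $\kappa=-1$ these are, up to nonzero scalars, the images of the generators of the twisted Heisenberg algebra under the injection of [CS]. That injection is therefore onto. ∎
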